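\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\vb}{\bar v}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{calc}{Calculation}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title{A short proof of strong convergence for a scheme\\
from ensemble Kalman inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bl\"omker, Schillings and Wacker showed that a weakly tamed Euler scheme,
which models the spread of the particles in ensemble Kalman inversion,
converges strongly to the solution of $\d u=-u^3\,\d t+u^2\,\d W$, and they
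gave rates. We present a short proof of their theorem. It consists of two
Gaussian moment computations for a single step, one polynomial inequality and
one stopped It\^o estimate for the error. The argument also improves the
result. The error, taken uniformly over the whole half-line, tends to zero in
$L^\alpha$ at a polynomial rate for every $\alpha<3$, and with order $1/2$ for
$\alpha<6/5$.
\end{abstract}

\section{Introduction}

The subject of this note is the scalar stochastic differential equation (SDE)
\begin{equation}\label{eq:sde}
\d u=-u^3\,\d t+u^2\,\d W,\qquad u(0)=u_0,
\end{equation}
together with the iteration
\begin{equation}\label{eq:scheme}
u_{n+1}=u_n+\frac{-hu_n^3+u_n^2\,\Delta W_{n+1}}{1+hu_n^2}
       =\frac{u_n\,(1+u_n\Delta W_{n+1})}{1+hu_n^2}.
\end{equation}
Here $h>0$, $t_n=nh$ and $\Delta W_{n+1}=W(t_{n+1})-W(t_n)$. Between grid
points the iteration is extended by
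\begin{equation}\label{eq:interp}
\vb(t)=u_n+\frac{-(t-t_n)\,u_n^3+u_n^2\,(W(t)-W(t_n))}{1+hu_n^2},
\qquad t\in[t_n,t_{n+1}].
\end{equation}
The main theorem of Bl\"omker, Schillings and Wacker \cite{BSW}, restated
below as Corollary~\ref{cor:BSW}, gives rates at which
$\sup_{[0,T]}\E|\vb-u|^\alpha$ and $\E\sup_{[0,T]}|\vb-u|^\eta$ tend to zero,
for $\alpha<2$ and $\eta<1$. Our aim is a simpler proof of it.

The coefficients of \eqref{eq:sde} grow superlinearly. Higham, Mao and Stuart
\cite{HMS} showed by localization that the Euler--Maruyama method still
converges strongly in such cases if suitable moments stay bounded.
Hutzenthaler, Jentzen and Kloeden \cite{HJK11} showed that these moments in
general do not, which led to the tamed schemes of \cite{HJK12,HJ}. Closest in
form to \eqref{eq:scheme} is a scheme of Sabanis \cite{Sab}, which in the
present example divides both coefficients by $1+h^{1/2}u_n^2$. His theorems do
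not cover the weaker taming by $1+hu_n^2$. Moreover, his order $1/2$ would
require a Lyapunov condition for the tenth moment, whereas \eqref{eq:sde}
satisfies it only up to the third. Bl\"omker, Schillings, Wacker and Weissmann
\cite{BSWW} later treated the full ensemble Kalman inversion. Their general
theorem on convergence of moments is stated without a rate and with the
supremum outside the expectation, so it does not contain the theorem of
\cite{BSW}.

The proof in \cite{BSW} inserts a regularized SDE between $u$ and $\vb$. It
estimates each of the two resulting errors up to a stopping time, upgrades both
estimates by the Burkholder--Davis--Gundy inequality, and removes the stopping
times by two bootstrapping lemmas and moment bounds for three processes. We
need only one error estimate, and neither the Burkholder--Davis--Gundy
inequality nor Gronwall's lemma. Two observations make this possible.
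\begin{enumerate}
\item If the drift of $(u-\vb)^2$ is expanded around the last grid value
$u_n$, it is bounded by $u^2+u_n^2$ times two squared local increments. The
expectations of these are controlled by the decrease of $\E u_n^2$, so their
sum telescopes.
\item Like $|u|^3$, the sequence $|u_n|^3$ is a supermartingale, for every step
size. This controls the factor $u^2+u_n^2$ for all times at once.
\end{enumerate}

Several ideas are borrowed. The monotonicity of the coefficients of
\eqref{eq:sde} and the time-integrated dissipation of the second moment of the
scheme are both used in \cite{BSW}. A direct comparison of solution and scheme
by It\^o's formula appears in \cite{Sab,BSWW}, among other places, and
localization is as in \cite{HMS}. Bounding the tail of a supremum by stopping
at a level adapted to the threshold is the idea behind Lenglart's inequality
\cite{Len}. No result of these papers is used in the proof.

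\section{Motivation from ensemble Kalman inversion}\label{sec:mot}

Evensen's ensemble Kalman filter \cite{Eve} was formulated for general inverse
problems by Iglesias, Law and Stuart \cite{ILS}, and Schillings and Stuart
\cite{SS} formally derived its continuous-time limit. Following \cite{BSW},
take a scalar unknown, a datum $y$, the identity as forward map, unit noise
variance and two particles $x^{(1)},x^{(2)}$. The empirical variance is $q^2$,
where $q=(x^{(1)}-x^{(2)})/2$, and the update with perturbed observations is
\[
x^{(j)}_{n+1}=x^{(j)}_n+\frac{q_n^2}{1+hq_n^2}
\Big(h\,(y-x_n^{(j)})+\Delta W^{(j)}_{n+1}\Big),\qquad j=1,2,
\]
with independent Brownian motions $W^{(j)}$. Subtracting the two equations
shows that $q_n$ obeys \eqref{eq:scheme} with $(W^{(1)}-W^{(2)})/2$ in place of
$W$. In the model of \cite{BSW} this noise is taken to be a standard Brownian
motion. We do the same, and return to the point in Remark~\ref{rem:kappa}.

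\section{Organization of the paper}

Section~\ref{sec:main} states a tail estimate for the error and deduces the
convergence rates from it. The tail estimate is proved in
Section~\ref{sec:error}. Its proof uses two a-priori bounds, which are
established independently in Section~\ref{sec:apriori}, and an elementary
inequality, which is verified in the appendix.

\section{Statement of the main results}\label{sec:main}

Let $W$ be a standard Brownian motion for a filtration $(\F_t)$ satisfying the
usual conditions. The initial value $u_0$ may be any real number or, more
generally, any $\F_0$-measurable random variable with $\E|u_0|^3<\infty$.
Equation \eqref{eq:sde} then has a unique global solution
(Lemma~\ref{lem:max}). We write
\[
e=u-\vb,\qquad e^*=\sup_{t\ge0}|e(t)|,\qquad K=81\,\E|u_0|^3+14\,\E u_0^2 .
\]

\begin{lemma}\label{lem:tail}
For all $h>0$ and $\lambda>0$,
\[
\P(e^*>\lambda)\le K\min\big\{h^{3/5}\lambda^{-6/5},\ \lambda^{-3}\big\}.
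\]
\end{lemma}

Integrating this bound gives the rates.

\begin{theorem}\label{thm:main}
Let $6/5\le p<3$ and $0<\alpha<p$. Then, for every $h>0$,
\[
\Big(\E\sup_{t\ge0}|\vb(t)-u(t)|^\alpha\Big)^{1/\alpha}
\le\Big(1+\frac{K\alpha}{p-\alpha}\Big)^{1/\alpha}\,h^{\frac1p-\frac13}.
\]
In particular, the order is $1/2$ for $\alpha<6/5$ and at least $1/6$ for
$\alpha<2$.
\end{theorem}

\begin{proof}
Put $\ell=h^{1/p-1/3}$ and $\theta=5(3-p)/9\in(0,1]$. Since
$\min\{A,B\}\le A^\theta B^{1-\theta}$, Lemma~\ref{lem:tail} gives
$\P(e^*>\lambda)\le Kh^{(3-p)/3}\lambda^{-p}=K(\ell/\lambda)^p$. Hence
\[
\E(e^*)^\alpha\le\ell^\alpha
+K\int_\ell^\infty\alpha\lambda^{\alpha-1}(\ell/\lambda)^p\,\d\lambda
=\Big(1+\frac{K\alpha}{p-\alpha}\Big)\ell^\alpha .
\]
The two special cases are $p=6/5$ and $p=2$.
\end{proof}

\begin{corollary}[the main theorem of \cite{BSW}]\label{cor:BSW}
Let $T>0$, $0<\alpha<2$ and $0<\eta<1$. Then
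\begin{align*}
\lim_{h\to0}\,h^{-\frac12\cdot\frac{3-\alpha}{3+25\alpha/3}}
\Big(\sup_{t\in[0,T]}\E|\vb(t)-u(t)|^\alpha\Big)^{1/\alpha}&=0,\\
\lim_{h\to0}\,h^{-\frac12\cdot\frac{1-\eta}{1+3\eta}}
\Big(\E\sup_{t\in[0,T]}|\vb(t)-u(t)|^\eta\Big)^{1/\eta}&=0.
\end{align*}
\end{corollary}

\begin{proof}
Both errors are at most the corresponding error in Theorem~\ref{thm:main}.
The rates $\frac12\cdot\frac{3-\alpha}{3+25\alpha/3}$ and
$\frac12\cdot\frac{1-\eta}{1+3\eta}$ are strictly less than $1/2$. This settles
the second limit, and also the first if $\alpha<6/5$. If $6/5\le\alpha<2$, the
first rate is at most $9/130<1/6$.
\end{proof}

\section{Bounding the difference between the SDE and the scheme}
\label{sec:error}

For $t\in[t_n,t_{n+1})$ define
\begin{equation}\label{eq:notation}
a(t)=u_n,\qquad \delta(t)=\vb(t)-u_n,\qquad w(t)=\frac{hu_n^3}{1+hu_n^2}.
\end{equation}
Thus $\delta$ is the displacement within the current step and $-w$ is the drift
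increment of the full step. As $a-w=a/(1+ha^2)$, we have $|w|\le|a|$,
$|a-w|\le|a|$ and
\[
\d\vb=-a^2(a-w)\,\d t+a(a-w)\,\d W .
\]
Lemmas~\ref{lem:max} and~\ref{lem:incr} below provide a random variable
$\Lambda$ with $|u|,|a|\le\Lambda$ and $|\vb|\le2\Lambda$ at all times, and the
two bounds
\begin{equation}\label{eq:inputs}
\P(\Lambda>R)\le\frac{3\,\E|u_0|^3}{R^3}\quad(R>0),\qquad
\E\int_0^\infty(4\delta^2+3w^2)\,\d t\le7h\,\E u_0^2 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
\emph{Step 1: It\^o's formula.} We have $e=u-a-\delta$, $e(0)=0$ and
\[
\d(e^2)=G\,\d t+2e\,\big(u^2-a(a-w)\big)\,\d W,
\]
where, by Calculation~\ref{calc:G} in the appendix,
\begin{equation}\label{eq:G}
G=2(u-a-\delta)\big(a^2(a-w)-u^3\big)+\big(u^2-a(a-w)\big)^2
\le(u^2+a^2)(4\delta^2+3w^2).
\end{equation}

\emph{Step 2: stopping.} For $R>0$ consider the stopping time
\[
\tau=\inf\big\{t\ge0:\ |e(t)|>\lambda\ \text{ or }\ |u(t)|>R\
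\text{ or }\ |a(t)|>R\big\}.
\]
Before $\tau$, the integrand of the stochastic integral is bounded by
$4\lambda R^2$, and $u^2+a^2\le2R^2$. So the stopped stochastic integral has
mean zero, and \eqref{eq:G} and \eqref{eq:inputs} give
\[
\E\,e(t\wedge\tau)^2\le14R^2h\,\E u_0^2\qquad\text{for all }t\ge0 .
\]
On the event $\{e^*>\lambda,\ \Lambda\le R\}$ the time $\tau$ is finite, and
$|e(\tau)|=\lambda$ by continuity of $e$. Letting $t\to\infty$ with Fatou's
lemma, we get $\lambda^2\,\P(e^*>\lambda,\ \Lambda\le R)\le14R^2h\,\E u_0^2$.
Therefore
\[
\P(e^*>\lambda)\le\frac{3\,\E|u_0|^3}{R^3}+\frac{14R^2h\,\E u_0^2}{\lambda^2}.
\]

\emph{Step 3: choice of the level.} For $R=(\lambda^2/h)^{1/5}$, both $R^{-3}$
and $R^2h/\lambda^2$ equal $h^{3/5}\lambda^{-6/5}$. This proves the first
bound. For the second, $e^*\le3\Lambda$ implies
$\P(e^*>\lambda)\le\P(\Lambda>\lambda/3)\le81\,\E|u_0|^3\lambda^{-3}$.
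\end{proof}

\section{A-priori estimates}\label{sec:apriori}

It remains to prove \eqref{eq:inputs}. We use two textbook facts (see, e.g.,
\cite{RY}). A nonnegative local martingale with integrable initial value is a
supermartingale. A nonnegative right-continuous or discrete-time
supermartingale $X$ satisfies the maximal inequality
$\P(\sup X\ge c)\le\E X_0/c$ for $c>0$.

Write $\E_n=\E[\,\cdot\mid\F_{t_n}]$ and $s_n=hu_n^2$. Given $\F_{t_n}$, the
variable $\xi_n=u_n\Delta W_{n+1}$ is centered Gaussian with variance $s_n$,
and \eqref{eq:scheme} reads
\[
u_{n+1}=u_n\,\frac{1+\xi_n}{1+s_n}.
\]

\begin{lemma}\label{lem:max}
Equation \eqref{eq:sde} has a unique global solution. There is a random
variable $\Lambda$ with $\P(\Lambda>R)\le3\,\E|u_0|^3/R^3$ for all $R>0$ such
that, almost surely, $|u(t)|\le\Lambda$, $|a(t)|\le\Lambda$ and
$|\vb(t)|\le2\Lambda$ for all $t\ge0$.
\end{lemma}

\begin{proof}
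The coefficients of \eqref{eq:sde} are locally Lipschitz, so there is a unique
solution up to an explosion time. It\^o's formula for the $C^2$ function
$|x|^3$ gives $\d|u|^3=3|u|u^3\,\d W$. Stopping when $|u|$ first reaches $R$
and applying the maximal inequality shows that this ever happens with
probability at most $\E|u_0|^3/R^3$. Thus there is no explosion, and $|u|^3$ is
a supermartingale.

For the scheme, note that $|1+x|^3\le(1+x)^3+x^4$ for all real $x$. This is
clear for $x\ge-1$, and for $x=-1-y$ with $y>0$ it says $2y^3\le(1+y)^4$.
Hence
\begin{equation}\label{eq:third}
\E_n|u_{n+1}|^3\le|u_n|^3\,\frac{1+3s_n+3s_n^2}{(1+s_n)^3}\le|u_n|^3 ,
\end{equation}
so $|u_n|^3$ is a supermartingale.

To reach the times between grid points, let $Y$ be the right-continuous version
of
\[
Y(t)=\E\big[\,|u_{n+1}|^3\mid\F_t\big],\qquad t\in[t_n,t_{n+1}).
\]
By \eqref{eq:third} and the tower property, $Y$ is a supermartingale with
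$\E Y(0)\le\E|u_0|^3$. By \eqref{eq:interp},
\[
\vb(t)=\E[u_{n+1}\mid\F_t]+\frac{t_{n+1}-t}{h}\,w(t),\qquad t\in[t_n,t_{n+1}).
\]
Jensen's inequality and $|w|\le|a|$ give $|\vb|\le Y^{1/3}+|a|$, simultaneously
for all $t$ by right-continuity. Now take
$\Lambda=\sup_{t\ge0}\max\{|u(t)|,|a(t)|,Y(t)^{1/3}\}$ and apply the maximal
inequality to each of the three supermartingales.
\end{proof}

\begin{lemma}\label{lem:incr}
The processes in \eqref{eq:notation} satisfy
$\E\int_0^\infty(4\delta^2+3w^2)\,\d t\le7h\,\E u_0^2$.
\end{lemma}

\begin{proof}
Put $D_n=hu_n^4/(1+s_n)$. Then
\begin{equation}\label{eq:second}
\E_nu_{n+1}^2=\frac{u_n^2}{1+s_n}=u_n^2-D_n ,
\end{equation}
so telescoping gives $\sum_{n\ge0}\E D_n\le\E u_0^2$. For $t\in[t_n,t_{n+1})$,
\begin{equation}\label{eq:local}
\E_n\delta(t)^2\le\frac{h^2u_n^6+hu_n^4}{(1+s_n)^2}=D_n,\qquad
w(t)^2=\frac{h^2u_n^6}{(1+s_n)^2}\le D_n .
\end{equation}
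The $n$th step therefore contributes at most $7h\,\E D_n$ to the expected
integral.
\end{proof}

\begin{rem}
The proof of Lemma~\ref{lem:max} also gives
$\sup_{t\ge0}\E|\vb(t)|^3\le8\,\E|u_0|^3$. In the arXiv text of \cite{BSW}, a
third moment of $\vb$ enters the derivation of the first rate in
Corollary~\ref{cor:BSW}, while the a-priori lemma there bounds only the second.
Estimate \eqref{eq:third} supplies that moment.
\end{rem}

\begin{rem}\label{rem:kappa}
All results remain true, with the same constants, if $W$ is replaced by
$\kappa W$ with $0\le\kappa\le1$. The square in \eqref{eq:G} is multiplied by
$\kappa^2$, the process $|u|^3$ acquires the nonpositive drift
$-3(1-\kappa^2)|u|^5$, and the Gaussian moments used in
\eqref{eq:third}--\eqref{eq:local} can only decrease. The two-particle system
of Section~\ref{sec:mot} corresponds to $\kappa=1/\sqrt2$.
\end{rem}

\section{Conclusion}

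Both limits in the theorem of \cite{BSW} follow from a single tail estimate.
That estimate also gives better rates, removes the dependence on the time
horizon, and extends convergence of the uniform error from exponents below $1$
to all exponents below $3$. In particular it covers the range below $3/2$, which
was expected in \cite{BSW}. We make no claim that the rates for $\alpha\ge6/5$
are optimal. The computations use the scalar model, and we have not treated
larger ensembles or nonlinear forward maps.

\section*{Appendix}

\begin{calc}\label{calc:G}
For all real numbers $u,a,\delta,w$,
\[
G:=2(u-a-\delta)\big(a^2(a-w)-u^3\big)+\big(u^2-a(a-w)\big)^2
\le(u^2+a^2)(4\delta^2+3w^2).
\]
\end{calc}

\begin{proof}
Put $z=u-a$, $P=u^2+ua+a^2$ and $Q=u^2+a^2$, so that $2P-(u+a)^2=Q$. Then
\begin{align*}
G&=-2(z-\delta)(zP+a^2w)+\big(z(u+a)+aw\big)^2\\
 &=-z^2Q+2z\,(\delta P+uaw)+a^2(2\delta w+w^2).
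\end{align*}
Using $0\le2P\le3Q$, $2|ua|\le Q$ and $a^2\le Q$, and then maximizing over
$|z|$, we obtain
\begin{align*}
G&\le Q\big(-z^2+|z|\,(3|\delta|+|w|)+2|\delta w|+w^2\big)\\
 &\le Q\big(\tfrac94\delta^2+\tfrac72|\delta w|+\tfrac54w^2\big)
 \le Q\,(4\delta^2+3w^2).\qedhere
\end{align*}
\end{proof}

\end{document}
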